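\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\O{\mathcal O}
\def\Cc{\mathcal C^\infty_0}
\def\p{\partial}
\def\e{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[Fractional Calder\'on problem without completeness]{Fractional Calder\'on problem on an arbitrary Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the fractional anisotropic Calder\'on problem on arbitrary smooth connected Riemannian manifolds, with no assumption of compactness, completeness, curvature bounds or boundary regularity. Let $A$ be an unknown non-negative self-adjoint realization of the Laplacian. We show that source-to-solution data for $A^\alpha+V$ on any open set determine the manifold, the metric, the boundary condition and the potential, up to an isometry between connected open sets of full measure. The only geometric hypothesis is that one of the two boundary conditions being compared is local, and a counterexample shows that it cannot be dropped. For the Dirichlet condition, the invisible modifications of a manifold are exactly the addition and removal of closed sets of zero capacity. The proof builds a unitary equivalence of the two Laplacians from the data and shows that it preserves geodesic normal coordinates.
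\end{abstract}

\maketitle

\section{Introduction and the main result}

\subsection{Fractional Laplace equation}
Throughout the paper $(M,g)$ is a smooth connected Riemannian manifold without boundary, of dimension $n\geq2$. It need not be complete. It may be the interior of a manifold with boundary, an arbitrary domain in a larger manifold, or the regular part of a singular space. We write $d$ for the Riemannian distance, $B(x,r)$ for its open balls, and $(\cdot,\cdot)$, $\|\cdot\|$ for the inner product and norm of $L^2(M)$. Functions on subsets are extended by zero.

On such a manifold the Laplacian requires a boundary condition.

\begin{definition}\label{def_local}
A \emph{realization} is a non-negative self-adjoint operator $A$ on $L^2(M)$ that extends $-\Delta_g|_{\Cc(M)}$. It is \emph{local} if
\[
u'+u''\in D(A),\quad d(\supp u',\supp u'')>0\quad\Longrightarrow\quad u'\in D(A).
\]
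It has \emph{unit speed} if $\cos(t\sqrt A)f$ is supported in $\{d(\cdot,\supp f)\leq|t|\}$ for all $f\in L^2(M)$ and $t\in\R$.
\end{definition}

Every realization acts as $-\Delta_g$ in the sense of distributions, so $D(A)\subset H^2_{\rm loc}(M)$. The Dirichlet and Neumann realizations are given by the form $\int|\nabla u|^2dV_g$ on $H^1_0(M)$ and $H^1(M)$. They have unit speed and are local on every manifold (Lemma~\ref{lem_examples}). On a compact manifold with smooth boundary, any realization whose domain is cut out of $H^2$ by a differential boundary condition is local. A complete manifold has only one realization \cite{S}, which is therefore local.

Fix $\alpha\in(0,1)$ and define $A^\alpha$ by the spectral theorem. We study the equation
\begin{equation}\label{pf}
Pu:=A^\alpha u+Vu=f\quad\text{on }M.
\end{equation}
The potential $V$ is smooth and bounded. We call it \emph{admissible} if $V\geq0$, or if $V$ is complex valued and $P:D(A^\alpha)\to L^2(M)$ is invertible. The principal case is $V=0$, which is always admissible.

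\subsection{The inverse problem and our main result}
Let $\O\subset M$ be a nonempty open set. Since zero may lie in the spectrum of $P$, we only use sources in
\[
\mathscr S=\Delta_g\Cc(\O)+V\Cc(\O)+\overline V\Cc(\O).
\]

\begin{definition}[Source-to-solution map]
For $f,k\in\mathscr S$ we set
\[
\mathscr L^{\alpha,\O}_{A,V}(f,k)=\lim_{\e\downarrow0}\big((P+\e)^{-1}f,k\big).
\]
\end{definition}

The limit exists by Lemma~\ref{lem_green}. It is the solution of \eqref{pf} tested against $k$. When $M$ is closed and $V=0$, it is determined by the source-to-solution map of \cite{F}.

\begin{theorem}\label{main_thm}
Let $\alpha\in(0,1)$. For $j=1,2$, let $(M_j,g_j)$ be a smooth connected Riemannian manifold with a realization $A_j$ and an admissible potential $V_j$. Assume that at least one of $A_1,A_2$ is local. Let $\O$ be a nonempty open subset of both manifolds on which $g_1=g_2$ and $V_1=V_2$. Then
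\begin{equation}\label{data}
\mathscr L^{\alpha,\O}_{A_1,V_1}=\mathscr L^{\alpha,\O}_{A_2,V_2}
\end{equation}
if and only if there are connected open sets $W_j\subset M_j$ of full measure containing $\O$, and a diffeomorphism $\Phi:W_1\to W_2$, such that
\[
\Phi|_\O={\rm Id},\qquad \Phi^*g_2=g_1,\qquad \Phi^*V_2=V_1,\qquad \Phi^*A_2=A_1\Phi^*.
\]
The last identity refers to the unitary map $\Phi^*:L^2(M_2)\to L^2(M_1)$ and includes equality of domains.
\end{theorem}

Null sets cannot be avoided here. If $K$ is a closed null set with connected complement, then a realization on $M$ is also a realization on $M\setminus K$. The next theorem describes the exceptional sets in the standard situations. A closed set $K\subset M$ has \emph{zero capacity} if $\Cc(M\setminus K)$ is dense in $H^1_0(M)$.

\begin{theorem}\label{thm_sets}
Assume the hypotheses of Theorem~\ref{main_thm} and \eqref{data}. Then $W_1$, $W_2$ and $\Phi$ can be chosen with the following properties.
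\begin{enumerate}
\item[(a)] If $M_1$ is complete, then $W_2=M_2$.
\item[(b)] If $M_1$ is the interior of a compact Riemannian manifold with smooth boundary and $A_1$ is local, then $W_2=M_2$.
\item[(c)] If $A_1$ and $A_2$ have unit speed, then $\Phi$ extends to an isometry between the metric completions of $M_1$ and $M_2$.
\item[(d)] If $A_1$ and $A_2$ are the Dirichlet realizations, then $M_j\setminus W_j$ has zero capacity for $j=1,2$. Conversely, \eqref{data} holds for the Dirichlet realizations whenever some isometry between complements of closed sets of zero capacity fixes $\O$ pointwise and matches the potentials.
\end{enumerate}
\end{theorem}

The indices in (a) and (b) may be interchanged. Thus $\Phi$ is a global isometry when each manifold is of one of these two types.

It is natural to hope that Theorem~\ref{main_thm} holds for all realizations. This is false.

\begin{theorem}\label{thm_sharp}
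If the locality hypothesis is dropped, then Theorem~\ref{main_thm} fails in every dimension $n\geq2$, already for $V_1=V_2=0$ and interiors of compact manifolds with smooth boundary. In some dimensions there are such examples in which no open subset of full measure of $M_1$, connected or not, is isometric to an open subset of full measure of $M_2$.
\end{theorem}

\subsection{Motivation}
The inaccessible part of a medium may contain obstacles, cracks or conical points, or places where the coefficients degenerate. The shape of these defects and the boundary condition on them are usually unknown. Theorem~\ref{main_thm} recovers both, along with the metric. Parts (a) and (d) of Theorem~\ref{thm_sets} also give a converse to cloaking by blowing up a point \cite{GLU}: a connected manifold whose Dirichlet realization produces the data of a closed manifold is that closed manifold with a set of zero capacity removed.

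Two ingredients of the proofs for closed manifolds are lost in this generality. First, the spectrum need not be discrete. Second, the distance functions to points of $\O$, from which the Boundary Control method builds its copy of the manifold, need not separate points. For example, let $M$ be the plane slit along $[0,\infty)\times\{0\}$ and let $\O$ lie in the first quadrant. Then $d(p,x)=|p|+|x|$ for all $p\in\O$ and all $x$ in the fourth quadrant.

We instead construct a unitary map $U$ intertwining $A_1$ and $A_2$, and study the pairs of points near which $U$ is induced by an isometry. These pairs form a closed subset of $M_1\times M_2$ for any two realizations. Locality is needed only to show that they cover almost all of each manifold.

\subsection{Previous literature}
The fractional Calder\'on problem was introduced by Ghosh, Salo and Uhlmann \cite{GSU}, and unknown leading coefficients were considered by Ghosh and Uhlmann \cite{GU}. Feizmohammadi \cite{F} recovered a closed manifold under a Gevrey condition on $\O$. This condition was removed by Feizmohammadi, Ghosh, Krupchyk and Uhlmann \cite{FGKU}. Choulli and Ouhabaz \cite{CO} then treated complete manifolds. On closed manifolds, Feizmohammadi, Krupchyk and Uhlmann recovered the metric together with a potential, first under a geometric condition on $\O$ \cite{FKU1} and recently without it \cite{FKU2}; see also Remark~\ref{rem_fredholm}. Theorem~\ref{main_thm} removes completeness from the results with $V=0$, and removes both compactness and completeness for admissible potentials.

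The underlying Gel'fand problem was solved by Belishev and Kurylev \cite{BK} for compact manifolds with smooth boundary, with the unique continuation theorem supplied by Tataru \cite{T}. Complete manifolds are treated in \cite{HLOS}. The closest result for singular spaces is due to Honda and Lu \cite{HL}. They show that the local heat kernel determines a compact ${\rm RCD}(K,N)$ space having a weakly convex open subset of full measure that is a weighted Lipschitz Riemannian manifold. We need neither compactness nor a curvature condition, but we do require the regular part to be smooth. Arendt, Biegert and ter Elst \cite{ABE} determine incomplete manifolds up to sets of zero capacity from a \emph{global order isomorphism} intertwining the Dirichlet heat semigroups. In our problem such a map has to be produced from local data.

We borrow two ideas. The moment argument in Appendix~\ref{app} is that of \cite{FGKU}; see also \cite{GU,CO}. The use of distance functions as multiplication operators determined by spaces of waves is due to Belishev \cite{B}.

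\section{Unitary equivalence of the two Laplacians}\label{sec_unitary}

This section does not use locality. Its goal is the following statement, in which $G_j(w,w')=\lim_{\e\downarrow0}((P_j+\e)^{-1}w,w')$.

\begin{proposition}\label{main_prop}
Suppose that \eqref{data} holds. Then there is a unitary map $U:L^2(M_1)\to L^2(M_2)$ such that
\begin{equation}\label{U}
UA_1=A_2U,\qquad Uf=f\quad\text{for all }f\in L^2(\O),
\end{equation}
and
\begin{equation}\label{UG}
G_1(A_1v,A_1v')=G_2(A_2Uv,A_2Uv')\quad\text{for all }v,v'\in D(A_1).
\end{equation}
\end{proposition}

We begin with facts about a single realization $A$. Put $C(t)=\cos(t\sqrt A)$.

\begin{lemma}\label{lem_wave}
The following statements hold for every realization.
\begin{enumerate}
\item[(i)] Let $f\in\Cc(M)$ and suppose that $\Omega=\{d(\cdot,\supp f)<T\}$ is relatively compact. For $|t|<T$, the function $C(t)f$ is smooth, is supported in $\{d(\cdot,\supp f)\leq|t|\}$, and depends only on $f$ and $g|_\Omega$.
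\item[(ii)] Let $v\in L^2(M)$ and let $\Omega$ be a nonempty open set. If $C(t)v=0$ on $\Omega$ for $|t|<T$, then $v=0$ on $\{d(\cdot,\Omega)<T\}$.
\item[(iii)] If $0<\e<r$ and $B(p,r)$ is relatively compact, then
\[
L^2(B(p,r))=\overline{\rm span}\,\{C(t)f:\ f\in\Cc(B(p,\e)),\ |t|<r-\e\}.
\]
\item[(iv)] The space $\mathscr D={\rm span}\,\{e^{-sA}h:h\in\Cc(\O),\ s\geq0\}$ is dense in $L^2(M)$ and is a core for $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The classical solution of the wave equation with data $(f,0)$ exists for $|t|<T$ and has the stated properties. It takes values in $\Cc(M)\subset D(A)$. By uniqueness for the abstract equation $u''+Au=0$, it equals $C(t)f$.

(ii) We use Tataru's theorem \cite{T} in its global form, see \cite{KKL,LL}: a solution of $(\p_t^2-\Delta_g)u=0$ on $(-T,T)\times M$ that vanishes on $(-T,T)\times\Omega$ vanishes wherever $|t|+d(x,\Omega)<T$. No boundary condition or completeness is involved, since the theorem can be applied in a relatively compact neighbourhood of a path from $\Omega$ to $x$. It applies to $u=C(t)v$, because convolution in $t$ with a test function makes this solution smooth.

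(iii) The inclusion $\supset$ follows from (i). If $v$ is orthogonal to the right side, then $C(t)v=0$ on $B(p,\e)$ for $|t|<r-\e$. By (ii), $v=0$ on $B(p,r)$.

(iv) If $v\perp\mathscr D$, then for each $h\in\Cc(\O)$ the measure $E\mapsto(1_E(A)h,v)$ has zero Laplace transform, so it vanishes. Hence $C(t)v=0$ on $\O$ for all $t$, and $v=0$ by (ii). Finally, a dense subspace contained in $D(A)$ and invariant under $e^{-sA}$ is a core.
\end{proof}

Next, put $\|v\|_*=\|v\|+\|A^{\alpha/2}v\|$ and
\[
\mathscr E=\{A^\alpha v+Vk:\ v\in D(A^\alpha),\ k\in L^2(M)\}.
\]
This space contains $\overline VL^2(M)=VL^2(M)$. It also contains $Av=A^\alpha A^{1-\alpha}v$ for every $v\in D(A)$. In particular $\mathscr S\subset\mathscr E$.

\begin{lemma}\label{lem_green}
If $V$ is admissible, then $G(w,w')=\lim_{\e\downarrow0}((P+\e)^{-1}w,w')$ exists for $w,w'\in\mathscr E$, and
\begin{equation}\label{Gbound}
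|G(A^\alpha v+Vk,A^\alpha v'+Vk')|\leq C(\|v\|_*+\|k\|)(\|v'\|_*+\|k'\|).
\end{equation}
Moreover, for $v\in D(A^\alpha)$ and $w\in\mathscr E$,
\begin{equation}\label{Gid}
G(A^\alpha v,w)=(v,w)-G(Vv,w),\qquad G(w,A^\alpha v)=(w,v)-G(w,\overline Vv).
\end{equation}
\end{lemma}

\begin{proof}
If $P$ is invertible, then $G=(P^{-1}\cdot,\cdot)$ and \eqref{Gid} is immediate. The bound \eqref{Gbound} follows by applying \eqref{Gid} in each argument.

If $V\geq0$, put $R_\e=(P+\e)^{-1/2}$. The operators $A^{\alpha/2}R_\e$ and $V^{1/2}R_\e$ are contractions. By duality,
\[
\|R_\e(A^\alpha v+Vk)\|\leq\|A^{\alpha/2}v\|+\|V^{1/2}k\|.
\]
Since $\|R_\e w\|$ increases as $\e$ decreases, the limit exists by polarization and satisfies \eqref{Gbound}. Finally,
\[
((P+\e)^{-1}Pv,w)=(v,w)-\e(v,R_\e^2w),\qquad \e\|R_\e^2w\|\leq\e^{1/2}\|R_\e w\|\to0.
\]
This gives the first identity in \eqref{Gid}. The second is its complex conjugate.
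\end{proof}

We return to the two manifolds. If an expression $X$ has a value $X_j$ on $M_j$, we write $[X]=X_1-X_2$. We shall use the following fact, proved in Appendix~\ref{app}. If $\ell_j$ is a continuous linear or antilinear functional on $D(A_j^2)$, then
\begin{equation}\label{anti}
\begin{gathered}
{}[\ell(h)]=[\ell(A^\alpha h)]=0\quad\text{for all }h\in\Cc(\O)\\
\Longrightarrow\quad[\ell(e^{-sA}h)]=0\quad\text{for all }h\in\Cc(\O),\ s\geq0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem_two}
If \eqref{data} holds, then for all $h,k\in\Cc(\O)$ and $s,t\geq0$,
\begin{equation}\label{two}
[G(Ae^{-sA}h,Ae^{-tA}k)]=0\qquad\text{and}\qquad[(e^{-sA}h,k)]=0.
\end{equation}
\end{lemma}

\begin{proof}
The operators $A_j$, $V_j$ and $\overline V_j$ map $\Cc(\O)$ into $\mathscr S\subset\Cc(\O)$, and their action there does not depend on $j$. The functionals below are continuous on $D(A_j^2)$ by \eqref{Gbound}.

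Fix $f\in\mathscr S$ and put $\ell(h)=G(Ah,f)$. By \eqref{Gid},
\[
\ell(A^\alpha h)=(Ah,f)-G(VAh,f).
\]
Thus \eqref{data} gives both hypotheses of \eqref{anti}, and we obtain
\begin{equation}\label{one}
[G(Ae^{-sA}h,f)]=0\qquad\text{for all }h\in\Cc(\O),\ f\in\mathscr S,\ s\geq0.
\end{equation}

Now fix $h$ and $s$, and put $w=Ae^{-sA}h$. Applying \eqref{one} to $h$ and to $Ah$ gives $[G(w,f)]=[G(Aw,f)]=0$ for all $f\in\mathscr S$. Consider the antilinear functional
\[
\ell'(k)=G(Aw,Ak)-G(w,A^2k).
\]
For $k\in\Cc(\O)$ we have $[\ell'(k)]=0$. Also, \eqref{Gid} gives
\[
\ell'(A^\alpha k)=(Aw,Ak)-(w,A^2k)-G(Aw,\overline VAk)+G(w,\overline VA^2k).
\]
The first two terms cancel on each manifold, so $[\ell'(A^\alpha k)]=0$. By \eqref{anti}, $[\ell'(e^{-tA}k)]=0$ for all $t\geq0$.

This says that the function $F(s,t)=[G(Ae^{-sA}h,Ae^{-tA}k)]$, which is smooth on $[0,\infty)^2$, satisfies $\p_sF=\p_tF$. Hence $F(s,t)=F(s+t,0)=0$ by \eqref{one}, which is the first claim.

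For fixed $s$, the function $F(s,\cdot)$ is the Laplace transform of the measure $E\mapsto[G(w,A1_E(A)k)]$, whose absolute moments are finite. This measure is therefore zero. Integrating $\lambda^\alpha$ against it gives $[G(w,A^\alpha Ak)]=0$. By \eqref{Gid} and \eqref{one},
\[
\p_s^2[(e^{-sA}h,k)]=[(w,Ak)]=[G(w,A^\alpha Ak)]+[G(w,\overline VAk)]=0.
\]
So $s\mapsto[(e^{-sA}h,k)]$ is affine. It is bounded and vanishes at $s=0$, hence it vanishes identically.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main_prop}]
Define $Ue^{-sA_1}h=e^{-sA_2}h$ for $h\in\Cc(\O)$ and $s\geq0$. By the second identity in \eqref{two}, this assignment preserves inner products. By Lemma~\ref{lem_wave}(iv), it extends to a unitary map. This map intertwines the heat semigroups and fixes $\Cc(\O)$, which gives \eqref{U}. The first identity in \eqref{two} is \eqref{UG} on the core $\mathscr D_1$, and it extends to $D(A_1)$ by \eqref{Gbound}.
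\end{proof}

\section{Proof of the main theorem via a Gel'fand problem on incomplete manifolds}\label{sec_geometry}

Let $U$ be any unitary map satisfying \eqref{U}. Define $\Gamma\subset M_1\times M_2$ to be the set of pairs $(x,y)$ for which there is a Riemannian isometry $\Psi$ from an open neighbourhood $\Omega$ of $x$ onto an open neighbourhood of $y$, with
\begin{equation}\label{germ}
\Psi(x)=y,\qquad Uf=f\circ\Psi^{-1}\quad\text{for all }f\in L^2(\Omega).
\end{equation}
If the supports of nonzero functions $f$ shrink to $x$, then those of $Uf$ shrink to $y$. So $x$ determines $y$, and likewise $y$ determines $x$. The maps $\Psi$ therefore fit together, and $\Gamma$ is the graph of a Riemannian isometry
\[
\Phi:W_1\to W_2
\]
between open sets. We have $Uf=f\circ\Phi^{-1}$ for all $f\in L^2(W_1)$. By \eqref{U}, $\O\subset W_j$ and $\Phi|_\O={\rm Id}$.

\begin{lemma}\label{lem_closed}
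The set $\Gamma$ is closed in $M_1\times M_2$.
\end{lemma}

\begin{proof}
Let $(x,y)\in\Gamma$. Let $\rho>0$ be such that $\exp_x$ and $\exp_y$ are defined, and are diffeomorphisms, on the balls of radius $3\rho$. Put $B=B(x,\rho)$, $B'=B(y,\rho)$ and
\[
\Psi=\exp_y\circ\,d\Phi_x\circ\exp_x^{-1}:B\to B'.
\]
We will show that $\Psi$ is an isometry satisfying \eqref{germ} with $\Omega=B$. This proves the lemma. Indeed, if $(x_k,y_k)\in\Gamma$ converge to $(x_\infty,y_\infty)\in M_1\times M_2$, then a single $\rho$ serves for all $k$. Hence $x_\infty\in W_1$, and $\Phi(x_\infty)=y_\infty$ by continuity.

Isometries commute with exponential maps, so $\Phi=\Psi$ on $B(x,2\e)$ for some $\e<\rho/2$. Let $p\in B(x,\e)$. We claim that
\begin{equation}\label{balls}
UL^2(B(p,r))=L^2(B(\Psi(p),r))\qquad\text{for }0<r\leq2\rho.
\end{equation}
For $r\leq\e$ this holds by the definition of $\Phi$. For larger $r$ it follows from Lemma~\ref{lem_wave}(iii), since both balls are relatively compact and $UC_1(t)=C_2(t)U$.

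As $U$ is unitary, it intertwines the orthogonal projections onto the spaces in \eqref{balls}. These projections are multiplications by the indicator functions of the balls. Integrating them against $2r\,dr$ over $(0,2\rho)$, and using $UL^2(B)=L^2(B')$, we find
\[
U\big(d_1(p,\cdot)^2f\big)=d_2(\Psi(p),\cdot)^2\,Uf\qquad\text{for all }f\in L^2(B).
\]
Put $p=\exp_x(\tau\xi)$ and differentiate at $\tau=0$. The difference quotients of the two multipliers are uniformly bounded on $B$ and $B'$. The first variation formula and dominated convergence give
\[
U\big(\langle\xi,\exp_x^{-1}(\cdot)\rangle f\big)=\langle d\Phi_x\xi,\exp_y^{-1}(\cdot)\rangle\,Uf .
\]
Thus $U(qf)=(q\circ\Psi^{-1})Uf$ whenever $q$ is a polynomial in the normal coordinates on $B$. By uniform approximation, the same holds for all $q\in\mathcal C(\overline B)$. Taking $f=1_B$ and $c=U1_B$, we obtain
\[
Uq=c\,(q\circ\Psi^{-1})\qquad\text{for all }q\in\Cc(B).
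\]
The relation $A_2U=UA_1$ now reads
\begin{equation}\label{intertwine}
\Delta_{g_2}\big(c\,(q\circ\Psi^{-1})\big)=c\,\big((\Delta_{g_1}q)\circ\Psi^{-1}\big)\qquad\text{for all }q\in\Cc(B).
\end{equation}
Choosing $q=1$ on arbitrary smaller balls shows that $c$ is harmonic in $B'$. Since $c=1$ near $y$, elliptic unique continuation gives $c=1$ in $B'$. This proves \eqref{germ}. Comparing principal symbols in \eqref{intertwine} shows that $\Psi$ is an isometry.
\end{proof}

\begin{lemma}\label{lem_lift}
Let $(x,y)\in\Gamma$ and suppose that $B(y,r)$ is relatively compact in $M_2$. Then $B(x,r)\subset W_1$, and $d_2(\Phi(x'),y)\leq d_1(x',x)$ for all $x'\in B(x,r)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a path in $M_1$ of length less than $r$ starting at $x$. Suppose that it first leaves $W_1$ at time $t_0$. The path $\Phi\circ\gamma|_{[0,t_0)}$ has length less than $r$, so it stays in $B(y,r)$. It therefore has an accumulation point in $M_2$ as $t\uparrow t_0$. Lemma~\ref{lem_closed} gives $\gamma(t_0)\in W_1$, a contradiction. So $\gamma$ stays in $W_1$, and $\Phi$ preserves its length. Both claims follow.
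\end{proof}

\begin{lemma}\label{lem_full}
If one of $A_1,A_2$ is local, then $W_1$ and $W_2$ are connected and have full measure.
\end{lemma}

\begin{proof}
By symmetry we may assume that $A_1$ is local. Let $W$ be a connected component of $W_1$ and put $W'=\Phi(W)$. Since $UL^2(W)=L^2(W')$, we have $U1_W=1_{W'}U$ as operators.

Let $v\in\Cc(M_2)$ and put $u=U^*v\in D(A_1)$. Choose $r>0$ such that $B(y,r)$ is relatively compact for every $y\in\supp v$. On $W$ we have $u=v\circ\Phi$, so $1_Wu$ vanishes outside $E=W\cap\Phi^{-1}(\supp v)$. By Lemma~\ref{lem_lift} and the connectedness of balls, $B(x,r)\subset W$ for every $x\in E$. Hence the supports of $1_Wu$ and $u-1_Wu$ are at distance at least $r$. Locality gives $1_Wu\in D(A_1)$, and therefore
\[
1_{W'}v=U(1_Wu)\in D(A_2)\subset H^2_{\rm loc}(M_2).
\]

As $v$ is arbitrary, $1_{W'}\in H^1_{\rm loc}(M_2)$. The gradient of a Sobolev function vanishes almost everywhere on each level set, so $\nabla1_{W'}=0$. Since $M_2$ is connected, $W'$ has full measure. Then $L^2(W)=U^*L^2(M_2)=L^2(M_1)$, so $W$ has full measure too. In particular $W_1$ has no other component.
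\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
If $\Phi$ exists, then $\Phi^*$ intertwines $P_2$ and $P_1$ and fixes $L^2(\O)$, so \eqref{data} holds.

Conversely, assume \eqref{data}. Proposition~\ref{main_prop} and Lemma~\ref{lem_full} give everything except the equality of the potentials. Use $\Phi$ to identify $W_1=W_2=W$ and $A_1=A_2=A$. By \eqref{UG}, the forms $G_1$ and $G_2$ agree on the range of $A$.

Let $v\in\Cc(W)$. For $\delta>0$ we have
\[
A^\alpha v=A\big(A^{\alpha-1}1_{[\delta,\infty)}(A)v\big)+A^\alpha1_{(0,\delta)}(A)v,
\]
and $\|1_{(0,\delta)}(A)v\|_*\to0$ as $\delta\to0$. By \eqref{Gbound}, the number $G_j(A^\alpha v,A^\alpha v)$ is thus independent of $j$. By \eqref{Gid} it equals $(v,A^\alpha v)-(V_jv,v)+G_j(V_jv,\overline V_jv)$. Hence
\begin{equation}\label{Vdiff}
((V_1-V_2)v,v)=G_1(V_1v,\overline V_1v)-G_2(V_2v,\overline V_2v).
\end{equation}

Suppose that $V_1\neq V_2$. Then there is a coordinate ball in $W$ on which $V_1-V_2$ has no zeros, and on which each $V_j$ is either identically zero or nowhere zero. Choose a test function $\chi$ in this ball with $((V_1-V_2)\chi,\chi)\neq0$, and put $v_\tau=e^{i\tau x^1}\chi$.

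If $V_j$ has no zeros in the ball, put $h_\tau=\tau^{-2}|dx^1|_g^{-2}V_jv_\tau$. Direct differentiation gives
\[
V_jv_\tau=Ah_\tau+V_jk_\tau,\qquad\|k_\tau\|=O(\tau^{-1}).
\]
For $0<\theta<1$ we have $\|A^\theta h_\tau\|\leq\|h_\tau\|^{1-\theta}\|Ah_\tau\|^\theta=O(\tau^{2\theta-2})$. Hence $\|A^{1-\alpha}h_\tau\|_*\to0$, and \eqref{Gbound} gives $G_j(V_jv_\tau,\overline V_jv_\tau)\to0$ as $\tau\to\infty$. The same conclusion is trivial if $V_j$ vanishes in the ball. Inserting $v_\tau$ in \eqref{Vdiff} yields $((V_1-V_2)\chi,\chi)=0$, a contradiction.
\end{proof}

\begin{remark}
The construction of $U$ satisfying \eqref{U} used only the second identity in \eqref{two}. Thus the conclusions of Theorems~\ref{main_thm} and~\ref{thm_sets} about $(M_j,g_j,A_j)$ also follow from equality of the heat kernels on $\O\times\O$. This solves the Gel'fand problem in the same generality.
\end{remark}

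\begin{remark}\label{rem_fredholm}
Admissibility may be replaced by the assumption that $P_1$ and $P_2$ are Fredholm of index zero. This is automatic on closed manifolds, the setting of \cite{FKU2}. The data are then the sets
\[
\{(P_ju,u|_\O):\ u\in D(A_j^\alpha),\ P_ju\in\Cc(\O)\}.
\]
Suppose that these sets agree. By \eqref{anti}, with one functional equal to zero, and by Lemma~\ref{lem_wave}(iv), restriction to $\O$ is injective on $\ker P_j$ and $\ker P_j^*$. Choose $b_i\in\Cc(\O)$ dual to a basis of $\ker P_1$ and $a_i\in\Cc(\O)$ dual to a basis of $\ker P_1^*$. Put $Ru=\sum_i(u,b_i)a_i$.

Pairing $(P_1+R)u=0$ with $\ker P_1^*$ gives $(u,b_i)=0$ for all $i$, and then $u=0$. So $P_1+R$ is invertible. The data sets of $P_1+R$ and $P_2+R$ also agree. Hence any element of $\ker(P_2+R)$ vanishes on $\O$, lies in $\ker P_2$, and is zero.

The proofs above now apply with $V_j+R$ and its adjoint in place of $V_j$ and $\overline V_j$, with $\mathscr S=\Cc(\O)$ and $\mathscr E=L^2(M_j)$. The additional terms in \eqref{Vdiff} disappear in the limit, because $Rv_\tau\to0$ and $R^*v_\tau\to0$.
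\end{remark}

\section{The exceptional sets and the necessity of locality}

\begin{lemma}\label{lem_examples}
The Dirichlet and Neumann realizations have unit speed. Every realization with unit speed is local.
\end{lemma}

\begin{proof}
Let $f\in\Cc(M)$, $u(t)=C(t)f$ and $\psi=\min(d(\cdot,\supp f),T)$. Both form domains are invariant under multiplication by the bounded Lipschitz function $e^{\kappa\psi}$, where $\kappa>0$. Testing the wave equation with $e^{\kappa\psi}\p_tu$ and using $|\nabla\psi|\leq1$ gives
\[
\frac{d}{dt}\int_Me^{\kappa(\psi-t)}\big(|\p_tu|^2+|\nabla u|^2\big)\,dV_g\leq0.
\]
At $t=0$ the integral is $\|\nabla f\|^2$. Letting $\kappa\to\infty$ shows that $\p_tu$, and hence $u$, vanishes where $0\leq t<\psi$. Since $T$ is arbitrary and $u$ is even in $t$, this is the required support property. It extends to $f\in L^2(M)$ by approximation.

Now let $A$ have unit speed, and let $u',u''$ be as in Definition~\ref{def_local}. For small $t$, the functions $(1-C(t))u'$ and $(1-C(t))u''$ have disjoint supports. Therefore
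\[
\|(1-C(t))u'\|\leq\|(1-C(t))(u'+u'')\|\leq\tfrac12t^2\|A(u'+u'')\|.
\]
The spectral theorem and Fatou's lemma give $u'\in D(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sets}]
We take $W_1$, $W_2$ and $\Phi$ as in Section~\ref{sec_geometry}.

(a) All balls in $M_1$ are relatively compact. Apply Lemma~\ref{lem_lift} with the two manifolds interchanged.

(b) Suppose that $y\in M_2\setminus W_2$, and choose $y_k\in W_2$ converging to $y$. A subsequence of $\Phi^{-1}(y_k)$ converges to a point $p$ of the compact manifold $\overline M_1$. By Lemma~\ref{lem_closed}, $p$ lies on the boundary. By Lemma~\ref{lem_lift}, $\Phi$ is defined at all $x\in M_1$ near $p$, and $d_2(\Phi(x),y)\leq d_1(x,p)$ there.

Take boundary normal coordinates $(z,t)$ centred at $p$. The curves $t\mapsto\Phi(z,t)$ are unit speed geodesics of $M_2$ near $y$. Their positions and velocities at a fixed small $t>0$ depend smoothly on $z$. Prolonging these geodesics extends $\Phi$ smoothly across $t=0$. The extension sends $p$ to $y$, and its differential at $p$ is a linear isometry. For small $\delta$, it therefore maps the box $\{|z|<\delta,\ |t|<\delta\}$ diffeomorphically onto a neighbourhood $Q$ of $y$.

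Let $H\subset W_1$ be the half of this box where $t>0$. Choose $v\in\Cc(Q)$ with $v(y)\neq0$, and put $u=U^*v$. The support of $1_Hu$ is at positive distance from $M_1\setminus H$, so $1_Hu\in D(A_1)$ by locality. Hence $1_{\Phi(H)}v\in H^2_{\rm loc}(M_2)$. This is impossible, since this function jumps across a smooth hypersurface through $y$.

(c) Let $x,x'\in W_1$ and suppose that $d_1(x,x')<T<d_2(\Phi(x),\Phi(x'))$. Let $f\neq0$ be supported in a sufficiently small ball about $x$. Since $A_2$ has unit speed, $C_2(t)Uf$ vanishes on a fixed neighbourhood of $\Phi(x')$ for $|t|<T$. So $C_1(t)f$ vanishes near $x'$ for $|t|<T$. Lemma~\ref{lem_wave}(ii) gives $f=0$, a contradiction. By symmetry, $\Phi$ preserves the distances $d_1$ and $d_2$. Since $W_j$ is dense in $M_j$, the claim follows.

(d) The map $U$ is unitary between the form domains $H^1_0(M_1)$ and $H^1_0(M_2)$. Let $v\in\Cc(M_2)$, and let $\chi\in\Cc(M_2)$ equal one on $\supp v$. Choose $u_k\in\Cc(M_1)$ converging to $U^*v$ in $H^1$. Then $\chi Uu_k\to v$ in $H^1(M_2)$.

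The function $\chi Uu_k$ vanishes almost everywhere outside the projection to $M_2$ of
\[
\Gamma\cap(\supp u_k\times\supp\chi).
\]
By Lemma~\ref{lem_closed}, this projection is a compact subset of $W_2$. Thus $\chi Uu_k\in H^1_0(W_2)$, and so $v\in H^1_0(W_2)$. This shows that $M_2\setminus W_2$ has zero capacity. The same holds for $M_1\setminus W_1$ by symmetry.

Conversely, removing a closed set of zero capacity changes neither $L^2$ nor $H^1_0$. An isometry as in the statement therefore intertwines the Dirichlet realizations, and \eqref{data} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
Let $N$ be a closed connected manifold with two isospectral metrics $h_-$ and $h_+$. Let $J:L^2(N,h_-)\to L^2(N,h_+)$ be a unitary map intertwining their Laplacians. It also preserves $H^1$ and the Dirichlet integral. Give $N\times\R$ a smooth metric $dt^2+h_t$, with $h_t=h_-$ for $t\leq-1$ and $h_t=h_+$ for $t\geq1$. Put
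\[
M_1=N\times(-3,2),\qquad M_2=N\times(-2,3),\qquad\O=N\times(-1,1).
\]
Write $M_j=N\times(a_j,b_j)$. Let $A_j$ be the operator defined by the Dirichlet integral on
\[
\mathscr F_j=\{u\in H^1(M_j):\ u(\cdot,b_j)=Ju(\cdot,a_j)\}.
\]
This is a closed subspace of $H^1(M_j)$ containing $H^1_0(M_j)$, so $A_j$ is a realization. Define a unitary map $U:L^2(M_1)\to L^2(M_2)$ by
\[
(Uu)(\cdot,t)=\begin{cases}u(\cdot,t),&-2<t<2,\\ Ju(\cdot,t-5),&2<t<3.\end{cases}
\]
The boundary condition in $\mathscr F_1$ says that the two traces of $Uu$ at $t=2$ agree. The boundary condition in $\mathscr F_2$ says that the two traces of $u$ at $t=-2$ agree. Hence $U\mathscr F_1=\mathscr F_2$. Since $U$ preserves the Dirichlet integral, it satisfies \eqref{U}. So \eqref{data} holds with $V_1=V_2=0$.

First let $N$ be a flat torus of dimension $n-1$, with $h_t$ constant and $J={\rm Id}$. An isometry that is defined on a connected open set $W_1$ and fixes $\O$ pointwise must be the inclusion into $N\times\R$. Then $W_1\subset M_1\cap M_2$, so $W_1$ does not have full measure in $M_1$. This proves the first claim.

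For the second claim we use a theorem of Gordon, Gornet, Schueth, Webb and Wilson \cite{GGSWW}: certain products $N$ of a sphere and a torus carry isospectral metrics $h_\pm$ whose scalar curvatures have different maxima. For a Riemannian manifold $X$ of finite volume, let $\mu_X$ be the push-forward of its volume measure under its scalar curvature. Then
\[
\mu_{M_1}-\mu_{M_2}=\mu_{(N,h_-)}-\mu_{(N,h_+)}\neq0,
\]
because the two measures on the right have different supports. An isometry between open subsets of full measure would force $\mu_{M_1}=\mu_{M_2}$.
\end{proof}

\appendix

\section{The moment argument for arbitrary realizations}\label{app}

We prove \eqref{anti} by the method of \cite{FGKU}. Heat kernel bounds and a spectral gap are not available for a general realization, and we use Lemma~\ref{lem_wave}(i) in their place.

\begin{proposition}
Let $A_j$ be a realization on $(M_j,g_j)$, where $g_1=g_2$ on $\O$. Let $\ell_j$ be continuous functionals on $D(A_j^2)$, both linear or both antilinear. Suppose that $[\ell(h)]=[\ell(A^\alpha h)]=0$ for all $h\in\Cc(\O)$. Then $[\ell(e^{-sA}h)]=0$ for all such $h$ and all $s\geq0$.
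\end{proposition}

\begin{proof}
Fix $h\in\Cc(\O)$. It lies in the domain of every power of $A_j$. Hence $\nu(E)=[\ell(1_E(A)h)]$ is a complex measure on $[0,\infty)$ with finite absolute moments of all orders. Put
\[
w(t)=\int\cos(t\sqrt\lambda)\,d\nu(\lambda)=[\ell(C(t)h)],\qquad H(s)=\int e^{-s\lambda}\,d\nu(\lambda)=[\ell(e^{-sA}h)].
\]
By Lemma~\ref{lem_wave}(i), there is $\delta>0$ such that $C_1(t)h=C_2(t)h\in\Cc(\O)$ for $|t|<\delta$. So $w$ vanishes on $(-\delta,\delta)$. All derivatives of $w$ are bounded, and
\[
H^{(m)}(s)=\frac1{\sqrt{4\pi s}}\int_\R e^{-t^2/(4s)}w^{(2m)}(t)\,dt.
\]
It follows that
\begin{equation}\label{flat}
|H^{(m)}(s)|\leq C_me^{-\delta^2/(4s)}\qquad\text{for }s>0,\ m=0,1,2,\dots
\end{equation}
In particular $H^{(m)}(0)=0$.

The hypothesis, applied to $(-\Delta_g)^mh$, gives $\int\lambda^{m+\alpha}d\nu=0$. Insert the formula
\[
\lambda^\alpha=c_\alpha\int_0^\infty(1-e^{-s\lambda})s^{-1-\alpha}\,ds,\qquad c_\alpha>0.
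\]
Fubini's theorem yields $\int_0^\infty H^{(m)}(s)s^{-1-\alpha}ds=0$. We integrate by parts $m$ times. The boundary terms vanish by \eqref{flat}, and we obtain
\[
\int_0^\infty H(s)s^{-1-\alpha-m}\,ds=0\qquad\text{for }m=0,1,2,\dots
\]
By \eqref{flat}, the function
\[
\Theta(z)=\int_0^\infty H(s)s^{-1-\alpha}e^{z/s}\,ds
\]
is holomorphic for ${\rm Re}\,z<\delta^2/4$. All its derivatives vanish at $z=0$, so $\Theta=0$. On the imaginary axis, $\Theta$ is the Fourier transform of the integrable function $\sigma\mapsto H(1/\sigma)\sigma^{\alpha-1}1_{\sigma>0}$. Hence $H=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABE} W. Arendt, M. Biegert and A. F. M. ter Elst, \emph{Diffusion determines the manifold}, J. Reine Angew. Math. 667 (2012).

\bibitem{B} M. I. Belishev, \emph{A unitary invariant of a semi-bounded operator in reconstruction of manifolds}, J. Operator Theory 69 (2013).

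\bibitem{BK} M. I. Belishev and Y. V. Kurylev, \emph{To the reconstruction of a Riemannian manifold via its spectral data (BC-method)}, Comm. Partial Differential Equations 17 (1992).

\bibitem{CO} M. Choulli and E. M. Ouhabaz, \emph{Fractional anisotropic Calder\'on problem on complete Riemannian manifolds}, Commun. Contemp. Math. 26 (2024).

\bibitem{F} A. Feizmohammadi, \emph{Fractional Calder\'on problem on a closed Riemannian manifold}, arXiv:2110.07500.

\bibitem{FGKU} A. Feizmohammadi, T. Ghosh, K. Krupchyk and G. Uhlmann, \emph{Fractional anisotropic Calder\'on problem on closed Riemannian manifolds}, J. Differential Geom. 131 (2025).

\bibitem{FKU1} A. Feizmohammadi, K. Krupchyk and G. Uhlmann, \emph{Calder\'on problem for fractional Schr\"odinger operators on closed Riemannian manifolds}, arXiv:2407.16866.

\bibitem{FKU2} A. Feizmohammadi, K. Krupchyk and G. Uhlmann, \emph{Fractional Calder\'on problem with a potential}, arXiv:2610.06766.

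\bibitem{GSU} T. Ghosh, M. Salo and G. Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE 13 (2020).

\bibitem{GU} T. Ghosh and G. Uhlmann, \emph{The Calder\'on problem for nonlocal operators}, preprint (2021).

\bibitem{GGSWW} C. Gordon, R. Gornet, D. Schueth, D. Webb and E. Wilson, \emph{Isospectral deformations of closed Riemannian manifolds with different scalar curvature}, Ann. Inst. Fourier 48 (1998).

\bibitem{GLU} A. Greenleaf, M. Lassas and G. Uhlmann, \emph{On nonuniqueness for Calder\'on's inverse problem}, Math. Res. Lett. 10 (2003).

\bibitem{HLOS} T. Helin, M. Lassas, L. Oksanen and T. Saksala, \emph{Correlation based passive imaging with a white noise source}, J. Math. Pures Appl. 116 (2018).

\bibitem{HL} S. Honda and J. Lu, \emph{Gel'fand's inverse problem under Ricci curvature bounds}, arXiv:2602.14527.

\bibitem{KKL} A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse boundary spectral problems}, Chapman \& Hall/CRC, 2001.

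\bibitem{LL} C. Laurent and M. L\'eautaud, \emph{Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves}, J. Eur. Math. Soc. 21 (2019).

\bibitem{S} R. S. Strichartz, \emph{Analysis of the Laplacian on the complete Riemannian manifold}, J. Funct. Anal. 52 (1983).

\bibitem{T} D. Tataru, \emph{Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial Differential Equations 20 (1995).

\end{thebibliography}

\end{document}
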